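\documentclass[11pt,a4paper]{amsart}
\usepackage[top=3cm,bottom=2.6cm,outer=3cm,inner=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\p}{\mathsf P}
\newcommand{\q}{\mathsf Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tih}{\widetilde h}
\newcommand{\cS}{\check S}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\title[An exact criterion for no arbitrage up to a random time]{Change of measure up to a random time:\\ a converse and an exact criterion for no arbitrage}
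\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreher (2017) gave sufficient conditions for No Free Lunch with Vanishing Risk (NFLVR) to hold up to a random time in the progressively enlarged filtration, in a setting where all martingales are continuous and the random time avoids stopping times. We give a necessary and sufficient condition, valid for every multidimensional semimartingale, every filtration and every random time. It is expressed through the gaps in the support of the dual optional projection $A$ of the random time. For a continuous price process satisfying NFLVR it says that the event $\{A_\infty>A_t\}$ has superhedging price one at time $t$ whenever the Az\'ema supermartingale is positive. We also prove a converse to the Girsanov-type theorem of Mortimer and Williams (1991). It identifies all local martingales that arise from an equivalent change of measure up to a random time, and it yields a construction of martingale measures for the enlarged market.
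\end{abstract}

\maketitle

\section{Introduction}

Mortimer and Williams (1991) described how a change of probability measure acts on martingales up to a random time $\sigma$, when the filtration $(\F_t)$ is progressively enlarged to a filtration $(\G_t)$ in which $\sigma$ is a stopping time. Kreher (2017) extended their result and took up a question from mathematical finance. If a price process $S$ satisfies NFLVR in $(\F_t)$, when does the stopped process $S^\sigma$ satisfy NFLVR in $(\G_t)$? She assumed that $S$ is continuous, that (A) $\sigma$ avoids stopping times, and that (C) all $(\F_t)$-martingales are continuous. Let $Z=ND$ be the multiplicative decomposition of the Az\'ema supermartingale of $\sigma$ into a local martingale and a decreasing process. Her Theorems 7.2 and 7.9 show that NFLVR holds on $[0,\sigma\wedge T]$ if $Z_T>0$, and more generally if $D_\infty=0$ on the event that $N$ has reached zero by the stopping time $T$. The latter condition decides whether one particular local martingale deflator is uniformly integrable. When it fails, other deflators may still be uniformly integrable, and the question stays open.

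The weaker property of no arbitrage of the first kind (NA1) is by now well understood, see Acciaio, Fontana, and Kardaras (2016) and Aksamit, Choulli, Deng, and Jeanblanc (2017, 2019). Less is known about NFLVR. Fontana, Jeanblanc, and Song (2014) settled the case of an honest time in a complete continuous market, and Aksamit, Choulli, Deng, and Jeanblanc (2014) constructed arbitrages for further honest times and in several examples. Choulli and Deng (2017) treated finite discrete time, where NA1 and NFLVR coincide. Choulli and Yansori (2022) parametrised all deflators of the stopped market when $Z$ never vanishes and applied this to NFLVR. To our knowledge, no criterion deciding whether some deflator is uniformly integrable was available for a general random time, even under (A) and (C).

In this paper we give such a criterion, without (A) or (C) and for an arbitrary $\R^d$-valued semimartingale. The relevant object is the support of the dual optional projection $A$ of $\1_{[\sigma,\infty)}$. Write $d_t$ for the first time after $t$ at which $A$ increases. An agent who observes $\sigma>t$ knows that $d_t<\infty$, and therefore knows that the digital option $\1_{\{d_t<\infty\}}$ will pay. Our main result, Theorem \ref{main}, shows that once NA1 holds this is the only possible source of arbitrage. It characterises NFLVR up to $\sigma$ by conditions in the filtration $(\F_t)$ alone. If $S$ is continuous and satisfies NFLVR in $(\F_t)$, which covers Kreher's setting, the criterion reads
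\begin{equation}\label{intro}
\esssup_{\q\in\cQ}\ \q(A_\infty>A_t\,|\,\F_t)=1\quad\text{on }\{Z_t>0\},\quad\text{for all rational }t\geq0,
\end{equation}
where $\cQ$ is the set of equivalent local martingale measures of the original market (Theorem \ref{price}).

The criterion has several consequences. First, NFLVR and NA1 are equivalent up to any random time whose support has no gaps. Second, in a complete market it becomes a condition on the paths of $Z$ and $A$, and the same condition describes the random times that preserve NFLVR in every market. Third, examples show that Kreher's condition is not necessary even in a complete Brownian market, and that an honest time strongly correlated with the stock need not create arbitrage.

The dual side of the criterion is a converse to the theorem of Mortimer and Williams, Theorem \ref{converse}. Apart from a condition on its zero set, a non-negative local martingale comes from an equivalent change of measure up to $\sigma$ exactly when it loses no mass across the gaps of $A$. Any other loss of mass can be repaired by changing the hazard rate of $\sigma$.

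Several tools come from earlier work. The multiplicative decomposition in Lemma \ref{mult} is the canonical pair of Kardaras (2015). The role of the time at which $Z$ jumps to zero, and the resulting description of NA1, go back to the papers on NA1 cited above. We include short proofs of the versions we need. Detecting arbitrage through the price of a digital option is an idea from the study of non-equivalent measure changes, see Delbaen and Schachermayer (1995) and Chau and Tankov (2015).

Section \ref{general} fixes the notation and gives the Girsanov-type theorem in the general setting. Its converse is proved in Section \ref{sconv}. Section \ref{finance} contains the criterion for NFLVR, its consequences and the examples. The standard results that we quote are stated in the appendix.

\section{General theory}\label{general}

\subsection{Setup and notation}

Let $(\Omega,\F,(\F_t)_{t\geq0},\p)$ satisfy the usual conditions and let $\sigma:\Omega\to[0,\infty)$ be a random time. Infinite values are covered in Remark \ref{infinite}. Let $(\G_t)$ be the smallest right-continuous filtration that contains $(\F_t)$ and makes $\sigma$ a stopping time. Unless stated otherwise, expectations, stopping times, martingales and the like refer to $\p$ and $(\F_t)$. We write $X^T$ for a stopped process, $[T]$ for the graph of $T$, and $H\cdot X=\int_{(0,\cdot]}H\,dX$. Integrals with respect to increasing processes include a possible atom at $0$.

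Let $Z_t=\p(\sigma>t|\F_t)$ be the c\`adl\`ag Az\'ema supermartingale, and let $A$ be the dual optional projection of $\1_{[\sigma,\infty)}$, so that
\[\E X_\sigma=\E\int X\,dA\quad\text{for every optional }X\geq0.\]
Put $A_{0-}=0$, $Z_{0-}=1$, $Z_\infty=0$ and $\tZ=Z+\Delta A$. For a stopping time $T$ we have on $\{T<\infty\}$
\[Z_T=\p(\sigma>T|\F_T)=\E(A_\infty-A_T|\F_T),\qquad \tZ_T=\p(\sigma\geq T|\F_T),\]
see \cite[Chapter XX]{DMM}. Define
\[R=\inf\{t:Z_t=0\},\qquad R_n=\inf\{t:Z_t\leq 1/n\},\qquad J=\bigcup_{n\geq1}[0,R_n]=\{Z_->0\}.\]
Each $R_n$ is finite, $\{Z>0\}=[0,R)$, and $A$ is constant on $[R,\infty)$. Since $\p(T<\sigma)=\E Z_T$, every stopping time $T$ satisfies
\begin{equation}\label{Rn}
\p(R_n<\sigma)\leq 1/n,\qquad \p(T<R_n)\leq n\,\p(T<\sigma).
\end{equation}
In particular $dA$ is carried by $J$. We call $X$ a \emph{local martingale on $J$} if every $X^{R_n}$ is a local martingale. As in \cite{AFK} we set
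\[\eta=R\quad\text{on }\{R<\infty,\ \tZ_R=0<Z_{R-}\},\qquad \eta=\infty\quad\text{otherwise}.\]
Then $\{\tZ>0\}=J\setminus[\eta]$. This interval carries $dA$, and hence $\sigma<\eta$. If $Z$ is continuous, as it is under (A) and (C), then $\eta=\infty$.

The gaps in the support of $A$ are described by the stopping times
\[d_t=\inf\{s>t:\ A_s>A_t\},\qquad t\geq0.\]
Note that $\{d_t<\infty\}=\{A_\infty>A_t\}\subset\{Z_t>0\}$.

\begin{lem}\label{gap}
For each $t\geq0$ the following hold almost surely.
\begin{enumerate}
\item $d_t\leq\sigma$ on $\{\sigma>t\}$.
\item $d_t\in J$ on $\{d_t<\infty\}$.
\item If $X$ is adapted and right-continuous on $J$ and $X_\sigma\geq0$, then $X_{d_t}\geq0$ on $\{d_t<\infty\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The optional set $(t,d_t)$ is $dA$-null, which gives (1). On $\{d_t<\infty\}$, either $d_t$ is an atom of $dA$, or $dA$ charges $(d_t,d_t+\eps)$ for every $\eps>0$. This gives (2), because $dA$ is carried by the interval $J$. It also gives (3), because $X_\sigma\geq0$ means that $X\geq0$ holds $dA$-a.e.
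\end{proof}

\subsection{Multiplicative decomposition}

Let $\q=\rho.\p$ be a probability measure equivalent to $\p$. Put $h_t=\E(\rho\1_{\{\sigma>t\}}|\F_t)$ and let $A^\rho$ be the dual optional projection of $\rho\1_{[\sigma,\infty)}$, so that $\E^\q X_\sigma=\E\int X\,dA^\rho$ for optional $X\geq0$. Then $m^\rho=h+A^\rho$ is the martingale closed by $A^\rho_\infty$, and $\tih=h+\Delta A^\rho$ is the optional projection of $\rho\1_{[0,\sigma]}$.

Because $\rho>0$, the measure $dA^\rho$ has a strictly positive optional density with respect to $dA$, and $\{h>0\}=\{Z>0\}$, $\{\tih>0\}=\{\tZ>0\}$. Moreover, almost every path of $h$ is bounded away from zero on $[0,R_n)$. Indeed, $T_j=\inf\{t:h_t\leq1/j\}$ satisfies $\q(T_j<\sigma)\leq1/j$, so $\p(T_j<R_n)\to0$ by \eqref{Rn}.

The next lemma is a version of the decomposition in \cite{Kardaras}.

\begin{lem}\label{mult}
There is a unique pair $(L,K)$ of processes on $J$ such that $L$ is a non-negative local martingale on $J$, $K$ is adapted, c\`adl\`ag and increasing with $K_{0-}=0$ and $dK\ll dA$, and
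\begin{equation}\label{pair}
h=L(1-K),\qquad dA^\rho=L\,dK\qquad\text{on }J.
\end{equation}
It satisfies $\E L_0=1$, and $K_-<1$ and $\tih=L(1-K_-)$ on $J$.
\end{lem}

\begin{proof}
Let $\Lambda=\int dA^\rho/\tih$. This process is finite on $J$, and its jumps are at most $1$, and smaller than $1$ before $R$. The equation $dK=(1-K_-)d\Lambda$ therefore has the unique solution
\[1-K_t=\exp(-\Lambda^c_t)\prod_{s\leq t}(1-\Delta\Lambda_s),\]
and $K_-<1$ on $J$. Any pair satisfying \eqref{pair} has $\tih=L(1-K_-)$, so its second component solves this equation. This proves uniqueness.

For existence take this $K$ and $L=m^\rho_0+(1-K_-)^{-1}\cdot m^\rho$, which is a local martingale on $J$. Put $Y=h-L(1-K)$. Then $Y_0=0$, since $m^\rho_0=\tih_0$. At positive times $\tih=h_-+\Delta m^\rho$, and so $\tih-L(1-K_-)=Y_-$. Integration by parts gives
\[dY=dm^\rho-\tih\,d\Lambda-(1-K_-)\,dL+L(1-K_-)\,d\Lambda=-Y_-\,d\Lambda.\]
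Hence $Y=0$. It follows that $\tih=L(1-K_-)$, that $L\geq0$, and that $dA^\rho=\tih\,d\Lambda=L\,dK$.
\end{proof}

We write $(L^\q,K^\q)$ for this pair and call $L^\q$ the \emph{Girsanov factor} of $\q$. Under (A) and (C), $L^\p=N$ and $1-K^\p=D$ are the two factors of $Z$ used in \cite{Kreher}.

\subsection{A Girsanov-type theorem}

The following statement is the counterpart of \cite[Lemma 2]{MW} and \cite[Theorem 2.5]{Kreher} for equivalent measures, without (A) and (C). Closely related results can be found in \cite{AFK,CY,Kardaras}.

\begin{thm}\label{girsanov}
Let $\q\sim\p$ and let $X$ be a semimartingale with $X_0=0$. Then $X^\sigma$ is a local $(\q,\G_t)$-martingale if and only if $L^\q X$ is a local martingale on $J$.
\end{thm}

\begin{proof}
Write $(L,K)=(L^\q,K^\q)$ and $Y=Xh+\int X\,dA^\rho$. By \eqref{pair} and integration by parts, $dY=(1-K_-)\,d(LX)$ on $J$. Thus $LX$ is a local martingale on $J$ if and only if $Y$ is one. If $T$ is a finite stopping time with $\E^\q|X_{\sigma\wedge T}|<\infty$, then $Y_T$ is integrable and
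\begin{equation}\label{XY}
\E^\q X_{\sigma\wedge T}=\E Y_T .
\end{equation}

Suppose that $X^\sigma$ is a local $(\q,\G_t)$-martingale with localising sequence $(\nu_j)$. By Lemma \ref{reduction} there are stopping times $T_j$ with $T_j\wedge\sigma=\nu_j\wedge\sigma$. By \eqref{XY}, $\E Y_{T\wedge T_j}=0$ for all bounded stopping times $T$, so $Y^{T_j}$ is a martingale. Since $\p(T_j<\sigma)\to0$, \eqref{Rn} gives $\p(T_j<R_n)\to0$. Hence $Y^{R_n}$ is a local martingale.

Conversely, let $LX$ and $Y$ be local martingales on $J$. Choose stopping times $T_j\leq R_j$ with $\p(T_j<\sigma)\to0$ such that $|X|\leq j$ on $[0,T_j)$ and both $(LX)^{T_j}$ and $Y^{T_j}$ are uniformly integrable martingales. For a stopping time $T\leq T_j$,
\[\E^\q|X_{\sigma\wedge T}|\leq j+\E\big(|X_T|\tih_T\big)\leq j+\E|X_TL_T|<\infty,\]
so $\E^\q X_{\sigma\wedge T}=0$ by \eqref{XY}. By Lemma \ref{reduction}, $X^{\sigma\wedge T_j}$ then has $\q$-expectation zero at every $(\G_t)$-stopping time. It is thus a $(\q,\G_t)$-martingale, and $X^\sigma$ is a local one.
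\end{proof}

\section{A converse to the Girsanov-type theorem}\label{sconv}

We now determine which local martingales are Girsanov factors. A non-negative local martingale $L$ on $J$ will always be extended by $L=0$ outside $J$ and $L_\infty=0$. Fatou's lemma along $(R_n)$ then shows that
\begin{equation}\label{super}
\E(L_T|\F_U)\leq L_U\quad\text{for all stopping times }U\leq T.
\end{equation}

\begin{df}\label{defL}
Let $\cL$ be the class of non-negative local martingales $L$ on $J$ with $\E L_0=1$ such that
\begin{itemize}
\item[(L1)] $\{L>0\}=\{\tZ>0\}$,
\item[(L2)] $\E(L_{d_t}|\F_t)=L_t$ on $\{Z_t>0\}$ for every rational $t\geq0$.
\end{itemize}
\end{df}

\begin{thm}\label{converse}
$\{L^\q:\ \q\sim\p\}=\cL$. More precisely, for every $L\in\cL$ there is a strictly positive optional process $k$ with $\int k\,dA\leq1$ such that $\q=(L_\sigma k_\sigma).\p$ is a probability measure equivalent to $\p$ with $L^\q=L$ and $dK^\q=k\,dA$.
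\end{thm}

The idea is to make the hazard of $\sigma$ so large that $\sigma$ occurs before $L$ has lost any mass. The hazard can only be raised where $A$ increases, and (L2) carries the mass of $L$ across the gaps.

Given $L\in\cL$, call a stopping time $T$ \emph{regular} if $\E L_T=1$. By \eqref{super}, $L$ then agrees on $[0,T]$ with the martingale closed by $L_T$. Consequently
\begin{equation}\label{proj}
\E\int L\,dC=\E(L_TC_\infty)
\end{equation}
for every bounded adapted c\`adl\`ag increasing process $C$ with $C_{0-}=0$ that is constant after $T$. The maximum of two regular times is regular, since their minimum is regular and $L_{T\vee U}+L_{T\wedge U}=L_T+L_U$.

\begin{lem}\label{step}
Let $L\in\cL$. For every regular $T$ there is a regular $T'\geq T$ with $A_{T'}>A_{T-}$ on $\{T'<\infty\}$.
\end{lem}

\begin{proof}
We first show that $U=\inf\{s\geq T:A_s>A_{T-}\}$ is regular. Let $T_i$ be the smallest multiple of $2^{-i}$ that exceeds $T$. The events $B_i=\{T_i<U\wedge R\}\in\F_{T_i}$ increase to $B=\{T<U\wedge R\}$. On $B_i\cap\{T_i=t\}$ we have $Z_t>0$ and $U=d_t$. Hence (L2) gives $\E(L_U\1_{B_i})=\E(L_{T_i}\1_{B_i})$, and Fatou's lemma yields $\E(L_U\1_B)\geq\E(L_T\1_B)$. Outside $B$ either $U=T$, or $R\leq T<U$. In the latter case $Z_T=\Delta A_T=0$, so $L_T=0$ by (L1). Therefore $\E L_U\geq\E L_T=1$, and $U$ is regular.

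Let $F=\{U<\infty,\ \Delta A_U=0\}$. Outside $F$ put $T'=U$. There $A_{T'}>A_{T-}$ whenever $T'$ is finite. On $F$ we have $A_s>A_U$ for all $s>U$, so $U<R$, $Z_U>0$ and $L_U>0$. On $F$ put
\[T'=\inf\{s>U:\ Z_s\leq Z_U/2\ \text{ or }\ L_s\geq2L_U\}.\]
Then $U<T'<\infty$ on $F$, so $A_{T'}>A_{T-}$, and $T'\in J$ because $Z_{T'-}\geq Z_U/2$. The local martingale $L^{T'\wedge R_n}-L^{U\wedge R_n}$ vanishes outside $F$ and is dominated by the integrable variable $L_U+L_{T'}$. Its terminal value thus has expectation zero. Letting $n\to\infty$ gives $\E L_{T'}=\E L_U=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $\q=\rho.\p\sim\p$ and $(L,K)=(L^\q,K^\q)$. Property (L1) follows from $\tih=L(1-K_-)$. Neither $dA^\rho$ nor $dK$ charges $(t,d_t)$. Hence on $\{d_t<\infty\}$
\[\E(A^\rho_\infty-A^\rho_t|\F_{d_t})=h_{d_t}+A^\rho_{d_t}-A^\rho_t=L_{d_t}(1-K_{d_t})+L_{d_t}(K_{d_t}-K_t)=L_{d_t}(1-K_t).\]
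On $\{d_t=\infty\}$ both $A^\rho_\infty-A^\rho_t$ and $L_{d_t}$ vanish. Conditioning on $\F_t$ gives $h_t=(1-K_t)\E(L_{d_t}|\F_t)$ on $\{Z_t>0\}$. Since $h_t=(1-K_t)L_t>0$ there, (L2) follows.

Conversely, let $L\in\cL$. The times $\beta_j=R_j\wedge\inf\{s:L_s>j\}$ are regular, because the local martingale $L^{\beta_j}$ is dominated by $j+L_{\beta_j}$. By \eqref{Rn} and the maximal inequality, $\p(\beta_j<\sigma)\leq2/j$. Using Lemma \ref{step}, define
\[\tau_0=0,\qquad \tau_{j+1}=(\tau_j\vee\beta_{j+1})'.\]
These times are regular and increasing, and $A_{\tau_{j+1}}>A_{\tau_j-}$ on $\{\tau_{j+1}<\infty\}$. Almost surely $\sigma\leq\tau_j$ for large $j$, so $dA$ is carried by $\bigcup_j[\tau_j,\tau_{j+1}]$. For constants $c_j>0$ put
\[C^j_s=\1_{\{s\geq\tau_j\}}\Big(1-\exp\big(-c_j(A_{s\wedge\tau_{j+1}}-A_{\tau_j-})\big)\Big).\]
Since $L_{\tau_{j+1}}=0$ on $\{\tau_{j+1}=\infty\}$, dominated convergence allows us to fix $c_j$ so large that
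\begin{equation}\label{small}
\E\big(L_{\tau_{j+1}}(1-C^j_\infty)\big)\leq 1/(j+1).
\end{equation}
Let $w_0=1$ and $w_{j+1}=w_j(1-C^j_\infty)$. Each $w_j$ is $\F_{\tau_j}$-measurable with values in $(0,1]$. The process $K=\sum_{j\geq0}w_jC^j$ is adapted and increasing, and $K_\infty=1-\lim_j w_j\leq1$. Each $dC^j$ has an optional density with respect to $dA$ which is strictly positive on $[\tau_j,\tau_{j+1}]$. Hence $dK=k\,dA$ with a strictly positive optional $k$. By \eqref{proj},
\[\E\int L\,w_j\,dC^j=\E\big(L_{\tau_{j+1}}(w_j-w_{j+1})\big)=\E(L_{\tau_j}w_j)-\E(L_{\tau_{j+1}}w_{j+1}).\]
Summing over $j$ and using \eqref{small} we obtain $\E\int L\,dK=1$. Thus $\rho=L_\sigma k_\sigma$ has expectation one. It is strictly positive by (L1), and $dA^\rho=L\,dK$.

It remains to show that $h=L(1-K)$. The process $Y=L(1-K)+A^\rho$ satisfies $Y_0=L_0$ and $dY=(1-K_-)\,dL$. It is therefore a local martingale on $J$, and it dominates $A^\rho$. For a stopping time $T\leq R_n$ and $j\geq n$ we get $Y_T\geq\E(A^\rho_{R_j}|\F_T)$, and in the limit $Y_T\geq m^\rho_T$. As $\E Y_T\leq1=\E m^\rho_T$, equality holds. So $Y=m^\rho$ on $J$, which is \eqref{pair}, and $(L,K)=(L^\q,K^\q)$ by uniqueness.
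\end{proof}

\begin{rem}
If $\sigma\equiv1$, then $\cL$ consists of the positive true martingales on $[0,1]$ with mean one, as it must. If $\sigma$ is an independent exponential time, then $d_t=t$, and $\cL$ contains every strictly positive local martingale starting from one, including the strict local martingales.
\end{rem}

\section{No arbitrage up to a random time}\label{finance}

Let $S$ be an $\R^d$-valued semimartingale, the discounted price process. We do not assume that $(S,\F_t)$ is free of arbitrage unless we say so. The following notions apply to a semimartingale $X$ in any filtration.

\begin{df}
An $X$-integrable predictable process $H$ is \emph{$a$-admissible} if $H\cdot X\geq-a$ and the limit $(H\cdot X)_\infty$ exists. The market satisfies
\begin{itemize}
\item NA if no admissible $H$ has $(H\cdot X)_\infty\geq0$ and $\p((H\cdot X)_\infty>0)>0$,
\item NA1 if the set $\{(H\cdot X)_\infty:\ H\text{ is $1$-admissible}\}$ is bounded in probability.
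\end{itemize}
\end{df}

This form of NA1 is equivalent to the one used in \cite{Kreher}, see \cite{Kardaras10}. By stopping at first passage times, one may replace $(H\cdot X)_\infty$ by $\sup_s(H\cdot X)_s$ in its definition. NFLVR is equivalent to NA together with NA1, and also to the existence of an equivalent sigma-martingale measure (Theorem \ref{ftap}).

\subsection{Strategies in the enlarged market}

By Lemma \ref{reduction}, every strategy in the market $(S^\sigma,\G_t)$ may be taken $(\F_t)$-predictable. We compare this market with the $(\F_t)$-semimartingale
\[\cS=\1_J\cdot S-\Delta S_\eta\1_{[\eta,\infty)}.\]
It is constant on $[\eta,\infty)$, does not jump at $\eta$, and satisfies $\cS^\sigma=S^\sigma-S_0$. A \emph{strategy on $J$} is a predictable process $H$ that is $\cS^{R_n}$-integrable for every $n$. Its gains $H\cdot\cS$ are defined on $J$.

Part (3) of the next lemma is known in essence from \cite{ACDJ17,ACDJ19}, where the quasi-left-continuous and the thin case are treated. Our proof adapts the direct argument of \cite[Theorem 7.2]{Kreher}.

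\begin{lem}\label{transfer}
Let $H$ be predictable and $a\geq0$.
\begin{enumerate}
\item $H$ is $S^\sigma$-integrable in $(\G_t)$ if and only if it is a strategy on $J$. In this case $H\cdot S^\sigma=(H\cdot\cS)^\sigma$.
\item For such $H$ we have $H\cdot S^\sigma\geq-a$ if and only if $H\cdot\cS\geq-a$ on $J$.
\item $(S^\sigma,\G_t)$ satisfies NA1 if and only if every $(\cS^{R_n},\F_t)$ does.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be any stochastic integral with respect to $\cS^{R_n}$. We claim that for $x>0$ and $0<\delta\leq1/n$,
\begin{equation}\label{compare}
\p\Big(\sup_{s\leq R_n}X_s>x\Big)\leq\p\big(0<\tZ_{R_n}<\delta\big)+\frac1\delta\,\p\Big(\sup_{s\leq\sigma}X_s\geq x\Big).
\end{equation}
Let $\tau=\inf\{s:X_s>x\}$. On $\{\tau<\infty\}$ we have $\tau\leq R_n$ and $X_\tau\geq x$. Moreover $\tau\neq\eta$ there, because $X$ does not jump at $\eta$ and is constant afterwards. So $\tZ_\tau>0$ on $\{\tau<\infty\}$, and $\tZ_\tau>1/n$ on $\{\tau<R_n\}$. It follows that
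\[\1_{\{\tau<\infty\}}\leq\1_{\{0<\tZ_{R_n}<\delta\}}+\delta^{-1}\tZ_\tau\1_{\{\tau<\infty\}}.\]
Since $\E(\tZ_\tau\1_{\{\tau<\infty\}})=\p(\tau\leq\sigma)$, this proves \eqref{compare}.

The first term on the right of \eqref{compare} does not depend on $X$ and tends to zero with $\delta$. In the other direction, $\p(\sigma>R_n)\leq1/n$. Hence, for any family of integrals with respect to $\cS$, the suprema of their absolute values over $[0,\sigma]$ tend to zero in probability if and only if the suprema over each $[0,R_n]$ do. The same holds for boundedness in probability.

For bounded predictable $G$ we have $G\cdot S^\sigma=(G\cdot\cS)^\sigma$. Apply the preceding observation to $G=\varphi H\1_{\{j<|H|\leq i\}}$ with scalar predictable $|\varphi|\leq1$. By Lemma \ref{reduction} it makes no difference whether $\varphi$ is $(\F_t)$- or $(\G_t)$-predictable. Lemma \ref{emery} now gives (1).

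For (2), suppose that $H\cdot S^\sigma\geq-a$. Apply \eqref{compare} to $X=-H\cdot\cS^{R_n}$ with $x>a$ and let $\delta\to0$. This gives $H\cdot\cS\geq-a$ on $[0,R_n]$. The converse is clear.

By (1) and (2), a $1$-admissible strategy for $S^\sigma$ is $1$-admissible for every $\cS^{R_n}$. Conversely, if $H$ is $1$-admissible for $\cS^{R_n}$, then $H\1_{[0,R_n]}$ is $1$-admissible for $S^\sigma$. So (3) follows from the observation on boundedness in probability.
\end{proof}

\subsection{NFLVR on $[0,\sigma]$}

We introduce the superhedging price of the digital option $\1_{\{d_t<\infty\}}$. Its definition involves only the filtration $(\F_t)$.

\begin{df}\label{defPi}
Let $\Pi_t$ be the essential infimum of all $\F_t$-measurable $\xi$ with values in $[0,1]$ for which there is a strategy $H$ on $J$, vanishing on $[0,t]$, such that
\[\xi+H\cdot\cS\geq0\ \text{ on }J,\qquad \xi+(H\cdot\cS)_{d_t}\geq1\ \text{ on }\{d_t<\infty\}.\]
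\end{df}

Taking $H=0$ shows that $\Pi_t\leq\1_{\{Z_t>0\}}$. We can now state the main result.

\begin{thm}\label{main}
For every semimartingale $S$ and every random time $\sigma$ the following are equivalent.
\begin{enumerate}
\item The enlarged market $(S^\sigma,\G_t)$ satisfies NFLVR.
\item Every $(\cS^{R_n},\F_t)$ satisfies NA1, and $\Pi_t=1$ on $\{Z_t>0\}$ for every rational $t\geq0$.
\item There are $L\in\cL$ and a predictable process $0<\varphi\leq1$ such that $L\,(\varphi\cdot S)$ is a local martingale on $J$.
\end{enumerate}
If $L$ is as in \textup{(3)} and $k$ as in Theorem \ref{converse}, then $(L_\sigma k_\sigma).\p$ is an equivalent sigma-martingale measure for $(S^\sigma,\G_t)$.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). The NA1 property follows from Lemma \ref{transfer}(3). Suppose that the second condition fails at $t$. Then there is a pair $(\xi,H)$ as in Definition \ref{defPi} for which $B=\{\xi<1,\ Z_t>0\}$ has positive probability. By Lemma \ref{transfer}, the strategy $H\1_B\1_{(t,d_t]}$ is $1$-admissible for $S^\sigma$. On $B\cap\{\sigma>t\}$ we have $d_t\leq\sigma$ by Lemma \ref{gap}(1), so its terminal gain there is at least $1-\xi>0$. Elsewhere the gain is zero. Since $\p(B\cap\{\sigma>t\})=\E(Z_t\1_B)>0$, this contradicts NA.

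(2)$\Rightarrow$(1). The enlarged market satisfies NA1 by Lemma \ref{transfer}(3), so it remains to prove NA. Let $H$ be admissible for $S^\sigma$ with non-negative terminal gain. After scaling we may assume that it is $1$-admissible. By Lemma \ref{transfer}, $X=H\cdot\cS$ satisfies $X\geq-1$ on $J$ and $X_\sigma\geq0$. By Lemma \ref{gap}(3),
\[X_{d_t}\geq0\quad\text{on }\{d_t<\infty\}.\]
Fix a rational $t$ and let $B=\{Z_t>0,\ X_t<0\}$. The capital $\xi=1+X_t\1_B$ and the strategy $H\1_B\1_{(t,\infty)}$ produce the wealth $1+X\1_B$ from time $t$ on. They therefore meet the requirements of Definition \ref{defPi}. Hence $\Pi_t\leq1+X_t<1$ on $B$, and $\p(B)=0$ by (2).

Since $\{\sigma>t\}\subset\{Z_t>0\}$, we obtain $X_{t\wedge\sigma}\geq0$ for all rational $t$, and so $X^\sigma\geq0$ by right-continuity. Then $cH$ is $1$-admissible for every $c>0$, and NA1 forces $X_\sigma=0$.

(1)$\Rightarrow$(3). By Theorem \ref{ftap} there are $\q\sim\p$ and a $(\G_t)$-predictable $0<\varphi\leq1$ such that $\varphi\cdot S^\sigma$ is a local $(\q,\G_t)$-martingale. By Lemma \ref{reduction} we may take $\varphi$ to be $(\F_t)$-predictable, still with values in $(0,1]$. Theorem \ref{girsanov} shows that $L^\q(\varphi\cdot S)$ is a local martingale on $J$, and $L^\q\in\cL$ by Theorem \ref{converse}.

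(3)$\Rightarrow$(1). By Theorem \ref{converse}, $\q=(L_\sigma k_\sigma).\p$ is equivalent to $\p$ and has Girsanov factor $L$. By Theorem \ref{girsanov}, $\varphi\cdot S^\sigma$ is a local $(\q,\G_t)$-martingale. Thus $\q$ is a sigma-martingale measure, and Theorem \ref{ftap} applies.
\end{proof}

\begin{rem}\label{infinite}
Assuming $\sigma<\infty$ loses no generality. Suppose that $\sigma$ takes values in $[0,\infty]$. Choose constants $a_j>0$ so small that $S'=\sum_{j\geq0}a_j(S^{j+1}-S^j)$ converges in the semimartingale topology on $[0,\infty]$, where $S^j$ is $S$ stopped at time $j$. Then map $[0,\infty]$ onto $[0,1]$ by a deterministic time change, and keep everything constant after time $1$. Neither step changes the sigma-martingale measures of the stopped process, and $\sigma$ becomes bounded. In the original time scale, $A$ acquires an atom of size $\p(\sigma=\infty|\F_\infty)$ at infinity.
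\end{rem}

When the support of $A$ has no gaps, the condition on $\Pi_t$ holds automatically.

\begin{cor}\label{nogaps}
If $A$ is strictly increasing on $[0,R)$, then $(S^\sigma,\G_t)$ satisfies NFLVR if and only if it satisfies NA1. In particular, let $\sigma$ be arbitrary and let $\mathbf e$ be a standard exponential variable independent of $\F_\infty$ and $\sigma$ jointly. Then NA1 holds up to $\sigma$ if and only if NFLVR holds up to $\sigma\wedge\mathbf e$, each in the corresponding progressive enlargement.
\end{cor}

\begin{proof}
In the first statement $d_t=t$ on $\{Z_t>0\}$, so $\Pi_t=1$ there. For $\sigma'=\sigma\wedge\mathbf e$ we have $Z'_t=e^{-t}Z_t$ and $dA'_t=e^{-t}(dA_t+Z_t\,dt)$. Thus $A'$ is strictly increasing on $[0,R)$, while $J$, $\eta$ and $\cS$ are unchanged. Moreover $R'_n\leq R_n$, and $\p(R'_j<R_n)\to0$ as $j\to\infty$. By Lemma \ref{transfer}(3), NA1 holds up to $\sigma$ if and only if it holds up to $\sigma'$.
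\end{proof}

\subsection{A criterion in terms of the original martingale measures}

Suppose now that the original market satisfies NFLVR, and let $\cQ$ be its set of equivalent sigma-martingale measures. For continuous $S$ these are the equivalent local martingale measures.

\begin{thm}\label{price}
Assume that $(S,\F_t)$ satisfies NFLVR and that $\Delta S_\eta=0$ on $\{\eta<\infty\}$. The latter holds in particular if $S$ or $Z$ is continuous. Then
\[\Pi_t=\esssup_{\q\in\cQ}\ \q(A_\infty>A_t\,|\,\F_t),\qquad t\geq0,\]
and $(S^\sigma,\G_t)$ satisfies NFLVR if and only if \eqref{intro} holds.
\end{thm}

\begin{proof}
Here $\cS^{R_n}=S^{R_n}-S_0$, which satisfies NA1. By Theorem \ref{main} it suffices to prove the formula for $\Pi_t$.

Let $(\xi,H)$ be as in Definition \ref{defPi} and let $\q\in\cQ$. By Theorem \ref{hedge}(1), $H\cdot S^{R_n}$ is a $\q$-supermartingale, and it vanishes on $[0,t]$. Fatou's lemma and Lemma \ref{gap}(2) give
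\[\xi\geq\E^\q\Big(\liminf_n\big(\xi+(H\cdot S)_{d_t\wedge R_n}\big)\,\Big|\,\F_t\Big)\geq\q(d_t<\infty|\F_t).\]
So $\Pi_t$ is at least the essential supremum.

For the opposite inequality choose a predictable $0<\varphi\leq1$ such that $\varphi\cdot S$ has an equivalent local martingale measure. The set $\cQ'$ of all such measures is contained in $\cQ$. Let $V_s=\esssup_{\q\in\cQ'}\q(d_t<\infty|\F_s)$. By Theorem \ref{hedge}(2), $V$ has a c\`adl\`ag version and there is an $S$-integrable $H$, vanishing on $[0,t]$, with $V_t+(H\cdot S)_s\geq V_s\geq0$ for $s\geq t$. For each rational $s$ we have $V_s=1$ on $\{d_t<s\}$. By right-continuity $V_{d_t}=1$ on $\{d_t<\infty\}$. Hence $\Pi_t\leq V_t$.
\end{proof}

\begin{rem}
The hypothesis on the jump at $\eta$ cannot be dropped from Theorem \ref{price}. Let $\zeta$ be uniform on $\{-1,0,1\}$, let $S=\zeta\1_{[1,\infty)}$ with its natural filtration, and let $\sigma=\1_{\{\zeta\geq0\}}$. For $t<1$ we have $\{A_\infty>A_t\}=\{\zeta\geq0\}$. Martingale measures can put mass arbitrarily close to one on $\{\zeta=0\}$, so \eqref{intro} holds. Nevertheless $S_\sigma=\zeta^+$ is an arbitrage. Here $\eta=1$ on $\{\zeta=-1\}$, and it is the NA1 condition of Theorem \ref{main}(2) that fails.
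\end{rem}

The next example shows how the criterion works in an incomplete market.

\begin{ex}
Let $(\F_t)$ be generated by independent Brownian motions $W$ and $W'$, let $S=W$, and for $\theta\in[-1,1]$ put
\[B=\theta W+\sqrt{1-\theta^2}\,W',\qquad\sigma=\sup\{s\leq1:\ B_s=0\}.\]
This is an honest time, and (A) and (C) hold. By \cite[Remark 7.10]{Kreher}, none of the deflators considered there is uniformly integrable. We claim that \emph{NFLVR holds up to $\sigma$ if and only if $|\theta|<1$.}

We have $R=1$. The measure $dA$ is carried by the zeros of $B$ in $[0,1]$, which together with Lemma \ref{gap}(1) gives $\{A_\infty>A_t\}=\{\sigma>t\}$. At $t=0$ this event is certain, so let $0<t<1$. If $|\theta|=1$, then $B$ is a Brownian motion under every $\q\in\cQ$, and $\Pi_t=Z_t<1$. If $|\theta|<1$, let $\q^c\in\cQ$ be the measure that gives $W'$ the drift $-c\,\mathrm{sgn}(B_t)$ on $(t,1]$. Then
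\[\q^c(\sigma>t|\F_t)\geq\q^c(B_1B_t<0|\F_t)\longrightarrow1\qquad(c\to\infty),\]
so \eqref{intro} holds.
\end{ex}

\subsection{Complete markets and NFLVR on $[0,\sigma\wedge T]$}

We call $(S,\F_t)$ \emph{complete} if it has an equivalent sigma-martingale measure under which every martingale starting from zero is a stochastic integral with respect to $S$.

\begin{thm}\label{complete}
The following are equivalent.
\begin{enumerate}
\item Almost surely, $\eta=\infty$ and $A_t<A_\infty$ for all $t<R$.
\item There is a strictly positive optional process $k$ with $\int k\,dA=1$ almost surely.
\item Whenever $(S,\F_t)$ satisfies NFLVR, so does $(S^\sigma,\G_t)$.
\end{enumerate}
For any given complete market $(S,\F_t)$ they are also equivalent to
\begin{enumerate}
\item[(4)] $(S^\sigma,\G_t)$ satisfies NFLVR.
\end{enumerate}
Under \textup{(2)}, if $(\rho_t)$ is the density process of an equivalent sigma-martingale measure for $(S,\F_t)$, then $(\rho_\sigma k_\sigma).\p$ is such a measure for $(S^\sigma,\G_t)$.
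\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Under (1) the process $L=\1_J$ belongs to $\cL$. Theorem \ref{converse} provides $k$ with $\int k\,dA\leq1$ and $\E\int k\,dA=1$.

(2)$\Rightarrow$(3). Put $K=\int k\,dA$ and $\q=(\rho_\sigma k_\sigma).\p$. Since $K_\infty=1$, we have $\E(\rho_\sigma k_\sigma)=\E(\rho_\infty K_\infty)=1$, and the process $h$ associated with $\q$ is
\[h_t=\E\Big(\int_{(t,\infty)}\rho_s\,dK_s\,\Big|\,\F_t\Big)=\rho_t(1-K_t).\]
Thus $L^\q_t=\rho_t$ on $J$. By Theorem \ref{girsanov}, $\q$ is a sigma-martingale measure for $(S^\sigma,\G_t)$.

Clearly (3) implies (4). To finish, assume that (1) fails and let $\p^*\sim\p$ be arbitrary. We construct a $\p^*$-martingale $M$ with
\[M_0=0,\qquad M\geq-1,\qquad M_\sigma\geq0,\qquad \p(M_\sigma>0)>0.\]
Then $S=M$ violates (3). In a complete market we take for $\p^*$ the measure with the representation property and write $M=H\cdot S$. By Lemma \ref{transfer}, $H$ is then an arbitrage for $S^\sigma$, so (4) fails.

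If $\p(\eta<\infty)>0$, let $\Gamma$ be the $\p^*$-compensator of $\1_{[\eta,\infty)}$ and put $M=\Gamma-\1_{[\eta,\infty)}$, as in \cite{AFK}. Then $M_\sigma=\Gamma_\sigma\geq0$. We have $\E^{\p^*}\int\1_J\,d\Gamma=\p^*(\eta<\infty)>0$, and therefore $\E\Gamma_\sigma=\E\int Z_-\,d\Gamma>0$.

Otherwise $\p(Z_t>0,\ d_t=\infty)>0$ for some rational $t$. Put $\pi_s=\p^*(d_t<\infty|\F_s)$ and $M_s=\pi_{s\vee t}-\pi_t$. By Lemma \ref{gap}(1), $M_\sigma=(1-\pi_t)\1_{\{\sigma>t\}}$, whose expectation $\E((1-\pi_t)Z_t)$ is positive.
\end{proof}

We only used the filtration $(\G_t)$ through Lemma \ref{reduction}. That lemma stays true, with the same $(\G_t)$, if $\sigma$ is replaced by $\sigma\wedge T$ for a stopping time $T$. All our results therefore apply to the horizon $[0,\sigma\wedge T]$, with $Z$, $\tZ$ and $A$ replaced by
\[Z\1_{[0,T)},\qquad\tZ\1_{[0,T]},\qquad A^T+Z_T\1_{[T,\infty)}.\]
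On $\{T<R\}$ condition (1) of Theorem \ref{complete} then holds automatically, and we obtain the following.

\begin{cor}\label{horizon}
Let $(S,\F_t)$ satisfy NFLVR and let $T$ be a stopping time. NFLVR holds on $[0,\sigma\wedge T]$ in $(\G_t)$ if, almost surely on $\{R\leq T\}$,
\begin{equation}\label{path}
\eta=\infty\qquad\text{and}\qquad A_t<A_R\quad\text{for all }t<R.
\end{equation}
In a complete market this condition is also necessary.
\end{cor}

\begin{rem}
Assume (A) and (C), so that $\eta=\infty$. Theorem 7.2 of \cite{Kreher} is the case $\p(R\leq T)=0$. The condition of her Theorem 7.9 amounts to $\int_0^R dA/Z=\infty$ on $\{R\leq T\}$, which implies \eqref{path}. Corollary \ref{horizon} shows that the divergence of this integral is irrelevant. It is enough that $A$ keeps increasing until $R$. For an honest time, $A$ is constant after $\sigma<R$, and we recover the result of \cite{FJS} that in a complete market NFLVR holds on $[0,\sigma\wedge T]$ exactly when $\p(R\leq T)=0$.
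\end{rem}

Our last example shows that \eqref{path} is strictly weaker than the conditions in \cite{Kreher}.

\begin{ex}
Let $S$ be a Brownian motion started at $1$ and stopped at its first zero, with its natural filtration. This market is complete. Let $\ol S$ be the running maximum of $S$, let $g$ be the time at which $S$ attains its overall maximum, and let $\mathbf e$ be an independent standard exponential variable. Holding the stock until $g$ is an arbitrage. Consider instead $\sigma=g\wedge\mathbf e$. Doob's maximal identity gives
\[Z_t=e^{-t}S_t/\ol S_t,\qquad dA_t=Z_t\big(dt+d\log\ol S_t\big).\]
Assumptions (A) and (C) hold, $R$ is the first zero of $S$, and the factors of $Z$ are $N=S$ and $D_t=e^{-(t\wedge R)}/\ol S_t$. Since $R<\infty$ and $D_\infty>0$ almost surely, the conditions of \cite{Kreher} fail on $[0,\sigma]$. But $A$ is strictly increasing on $[0,R)$, so NFLVR holds up to $\sigma$.

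A martingale measure can be written down. We have $\int_0^RS_s^{-2}ds=\infty$, since otherwise $\log S$ would have a finite limit at $R$. Hence $K_t=1-\exp(-\int_0^tS_s^{-2}ds)/\ol S_t$ increases to $1$ as $t\uparrow R$, and $k=dK/dA$ satisfies Theorem \ref{complete}(2). The resulting equivalent local martingale measure for $(S^\sigma,\G_t)$ is given by
\[\frac{d\q}{d\p}=k_\sigma=\frac1{S_\sigma}\exp\Big(\sigma-\int_0^\sigma\frac{ds}{S_s^2}\Big)\Big(\1_{\{g<\mathbf e\}}+\frac{1}{S_\sigma^{2}}\1_{\{\mathbf e<g\}}\Big).\]
\end{ex}

\appendix

\section{Results quoted from the literature}

\subsection{Enlargement and integration}

The first lemma can be found in \cite[XX.75--76]{DMM} and \cite[Chapter IV]{Jeulin}.

\begin{lem}\label{reduction}
Every $(\G_t)$-predictable process agrees on $(0,\sigma]$ with an $(\F_t)$-predictable process. For every $(\G_t)$-stopping time $\nu$ there is an $(\F_t)$-stopping time $T$ with $\nu\wedge\sigma=T\wedge\sigma$. If $X$ is an $(\F_t)$-semimartingale, then $X^\sigma$ is a $(\G_t)$-semimartingale.
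\end{lem}

The second is the description of integrability through the semimartingale topology, see \cite{CMS} and, for vector integrals, \cite{SC}.

\begin{lem}\label{emery}
Let $X$ be an $\R^d$-valued semimartingale that is constant after a finite stopping time. A predictable process $H$ is $X$-integrable if and only if
\[\sup_s\big|\big((\varphi H\1_{\{j<|H|\leq i\}})\cdot X\big)_s\big|\longrightarrow0\quad\text{in probability as }i\geq j\to\infty,\]
uniformly over scalar predictable $\varphi$ with $|\varphi|\leq1$. In this case $(H\1_{\{|H|\leq j\}})\cdot X\to H\cdot X$ uniformly in probability.
\end{lem}

\subsection{Arbitrage and superhedging}

A measure $\q$ is a sigma-martingale measure for $X$ if $\varphi\cdot X$ is a local $\q$-martingale for some predictable $0<\varphi\leq1$.

\begin{thm}[\cite{DS94,DS98,Kabanov}]\label{ftap}
For an $\R^d$-valued semimartingale the following are equivalent: NFLVR; NA together with NA1; the existence of an equivalent sigma-martingale measure.
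\end{thm}

\begin{thm}\label{hedge}
Let $X$ be an $\R^d$-valued semimartingale.
\begin{enumerate}
\item \textup{(\cite{AS})} If $\q$ is a sigma-martingale measure for $X$ and $H\cdot X$ is bounded from below, then $H\cdot X$ is a $\q$-supermartingale.
\item \textup{(\cite{Kramkov,FK})} Suppose that the set $\cQ'$ of equivalent local martingale measures for $X$ is not empty, and let $f\geq0$ be a bounded random variable. Then $V_s=\esssup_{\q\in\cQ'}\E^\q(f|\F_s)$ has a c\`adl\`ag version, and there is an $X$-integrable $H$ such that $H\cdot X-V$ is increasing.
\end{enumerate}
\end{thm}

\end{document}
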